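\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Doubling the equator from a single bubble]{Doubling the equator from a single bubble for the prescribed scalar curvature problem on $\mathbb S^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duan, Musso and Wei that the equation
\[
-\Delta v=K(|y|)v^{\frac{N+2}{N-2}}\quad\text{in }\R^N,\qquad N\ge5,
\]
has positive solutions with $2k$ bubbles on two nearby circles, for all large $k$, when $K$ has a local maximum of order $m$ at a positive radius. The solution is written as the sum of the symmetric copies of one profile, so that only the linear theory of a single bubble is needed. The distance between the circles is found from rotation invariance, without any rate of convergence for the profile. The proof covers all $m\in[2,N-2)$, and thus removes the restriction $m>\frac{N-2}2$ of the original theorem.
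\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The prescribed scalar curvature problem asks which functions on $\mathbb S^N$ are scalar curvatures of metrics conformal to the round one. After stereographic projection it takes the form
\begin{equation}\label{Prob1}
-\Delta v=K(y)v^{p},\quad v>0\quad\text{in }\R^N,\qquad v\in D^{1,2}(\R^N),
\end{equation}
where $p=2^*-1=\frac{N+2}{N-2}$ and $K$ is a constant multiple of the given function. In particular, $K$ is bounded and continuous. We refer to \cite{KW} for obstructions to solvability, and to \cite{BC,Li} for existence and compactness results. When $K\equiv1$, the equation is solved by the bubbles
\[
U_{x,\Lambda}(y)=c_N\Big(\frac{\Lambda}{1+\Lambda^2|y-x|^2}\Big)^{\frac{N-2}2},\qquad c_N=[N(N-2)]^{\frac{N-2}4}.
\]

Suppose that $K$ is radial and has a positive local maximum of order $m$ on a sphere. For $2\le m<N-2$, Wei and Yan \cite{WY} found infinitely many solutions of \eqref{Prob1} by placing a large number of bubbles on a circle. Guo, Musso, Peng and Yan \cite{GMPY} proved that these solutions are non-degenerate. Ji and Pu \cite{JP} recently showed that, for curvatures which need not be radial, the solution set can be finite when $m=N-2$.

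Duan, Musso and Wei \cite{DMW} constructed solutions whose bubbles lie on two parallel circles, in analogy with the nodal solutions of Medina and Musso \cite{MM}. The force that fixes the distance between the circles is far weaker than the other forces in the problem. Their proof detects it through precise estimates of the correction term and of the reduced energy, and requires $m>\frac{N-2}2$ when $N\ge7$. Gao, Guo and Hu \cite{GGH} extended the construction to polyharmonic equations by the same scheme, again with a lower bound on the order that grows with $N$. The purpose of this paper is to give a simpler proof, in which no such bound arises.

\medskip
As in \cite{DMW}, we normalize the radius and the value of the maximum to be $1$. We assume $N\ge5$ and

\smallskip\noindent
$\mathbf H$: $K=K(|y|)$ is bounded and continuous, and for some $c_0>0$ and $m\in[2,N-2)$,
\[
K(\rho)=1-c_0|\rho-1|^m+o(|\rho-1|^m)\quad\text{as }\rho\to1.
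\]
For an integer $k$, put $\mu=k^{\frac{N-2}{N-2-m}}$ and $K_\mu(y)=K(|y|/\mu)$. The substitution $v(y)=\mu^{\frac{N-2}2}u(\mu y)$ turns \eqref{Prob1} into
\begin{equation}\label{Prob2}
-\Delta u=K_\mu u^p,\quad u>0\quad\text{in }\R^N,\qquad u\in D^{1,2}(\R^N).
\end{equation}
Write $y=(y_1,y_2,y_3,y'')$, and let $G$ be the group of the $2k$ isometries
\begin{equation}\label{group}
gy=(y_1\cos\theta-y_2\sin\theta,\ y_1\sin\theta+y_2\cos\theta,\ \pm y_3,\ y''),
\end{equation}
where $\theta=2\pi j/k$ and $j$ is an integer with $-k/2<j\le k/2$. The approximate solution is
\[
W_{r,h,\Lambda}=\sum_{g\in G}U_{gx,\Lambda},\qquad x=r\big(\sqrt{1-h^2},0,h,\mathbf 0\big).
\]
Let $H_s$ be the space of $G$-invariant functions in $H^1(\R^N)$ that are even in $y_2$ and radial in $y''$. We need the constants
\begin{gather*}
A_2=\frac{2c_0}{2^*}\int_{\R^N}|y_1|^mU_{0,1}^{2^*},\qquad
B_0=c_N\int_{\R^N}U_{0,1}^p,\\
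B_1=\frac2{(2\pi)^{N-2}}\sum_{j\ge1}j^{2-N},\qquad
B_2=\frac1{2^{N-2}\pi}\int_{\R}(1+\xi^2)^{-\frac{N-2}2}\dd\xi,\\
\Lambda_0=\Big[\frac{(N-2)B_0B_1}{mA_2}\Big]^{\frac1{N-2-m}},\qquad
\mathbf h=\Big[\frac{(N-3)B_2}{(N-2)B_1}\Big]^{\frac1{N-1}}k^{-\frac{N-3}{N-1}}.
\end{gather*}
Fix any $\hat\sigma$ with $0<\hat\sigma<\min\{1,\Lambda_0\}$, and set
\[
\mathscr S_k=\big\{(r,h,\Lambda):\ |r-\mu|\le\hat\sigma,\ \ |h/\mathbf h-1|\le\hat\sigma,\ \ |\Lambda-\Lambda_0|\le\hat\sigma\big\}.
\]

\begin{theorem}\label{main}
Let $N\ge5$ and let $K$ satisfy $\mathbf H$. For every sufficiently large $k$ there are $(r_k,h_k,\Lambda_k)\in\mathscr S_k$ and $\phi_k\in H_s$ such that
\[
u_k=W_{r_k,h_k,\Lambda_k}+\phi_k
\]
solves \eqref{Prob2}, and
\begin{equation}\label{relative}
\sup_{\R^N}\frac{|\phi_k|}{W_{r_k,h_k,\Lambda_k}}\to0\quad\text{as }k\to\infty.
\end{equation}
Consequently $v_k(y)=\mu^{\frac{N-2}2}u_k(\mu y)$ solves \eqref{Prob1}.
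\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{DMW}. The conclusion there is $\|\phi_k\|_*\to0$, where
\[
\|\phi\|_*=\sup_{y\in\R^N}\Big(\sum_{g\in G}(1+|y-gx|)^{-\frac{N-2}2-\tau}\Big)^{-1}|\phi(y)|
\]
and $\tau$ is slightly larger than $\frac{N-2-m}{N-2}$. Estimate \eqref{relative} gives this for every $\tau\le\frac{N-2}2$. The constants are those of \cite{DMW}, where $\mu$ is called $\mathbf r$. In both papers $B_0$ is the coefficient in $\int U_{x,\Lambda}^pU_{x',\Lambda}\sim B_0(\Lambda|x-x'|)^{2-N}$; the value printed in \cite{DMW} omits the normalizing factor $c_N^{2^*}$. The solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and are classical if $K$ is locally H\"older continuous.
\end{remark}

Let us describe the two ideas of the proof. First, we restrict the nonlinearity $K_\mu u^p$ to a fundamental domain of $G$ and take its Newtonian potential $w$ as the unknown. Then $u$ is the sum of the $2k$ copies of $w$. The equation for $w$ is a small perturbation of $-\Delta w=w^p$ in a space that does not depend on $k$, so no linear theory around $W_{r,h,\Lambda}$ is needed.

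Second, we obtain the three equations for $(r,h,\Lambda)$ by testing against a translation, a rotation and a dilation of the exact solution of the projected problem. The large terms then vanish identically, and what remains is computed by dominated convergence. In particular, the rotation leaves $K_\mu$ invariant, and its commutators with the elements of $G$ already have the small size of the force between the circles. We never use the energy or differentiate the correction with respect to the parameters, and we only need to know that the correction tends to zero.

Several ingredients come from earlier work. The configuration and the values of the parameters are due to \cite{DMW}. The use of $k$ as the large parameter, and the way of estimating sums of bubbles in Lemma \ref{cell}, go back to \cite{WY}. Del Pino, Musso, Pacard and Pistoia \cite{DMPP} split a correction into symmetric copies of one inner piece and an outer piece; our decomposition is a variant with no outer piece. Pohozaev identities were used in place of derivatives of the reduced energy by Peng, Wang and Yan \cite{PWY}, and for \eqref{Prob1} by Peng, Wang and Wei \cite{PWW}. Balancing by means of Killing fields is also familiar from doubling constructions for minimal surfaces; see \cite{Ka}.

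\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec2} solves the projected equation for $w$. Section \ref{sec3} chooses the parameters and proves Theorem \ref{main}. The expansions used there are derived in Appendix \ref{appA}. Appendix \ref{appB} contains elementary estimates that are independent of the other sections.

\medskip
\noindent{\bf Notation and preliminary results.} Throughout, $k$ is large and $(r,h,\Lambda)\in\mathscr S_k$. The constants $C$ and the terms $o(1)$, as $k\to\infty$, are uniform on $\mathscr S_k$. We put
\[
d=\frac\mu k,\qquad \eps=\mu^{-m}=d^{2-N},\qquad s=r-\mu,\qquad t=\frac h{\mathbf h}.
\]
Note that $d\to\infty$, $h\to0$ and $hk\to\infty$. The variables $y$ and $z$ are always related by $y=x+z$, and $\jz=(1+|z|^2)^{1/2}$. We abbreviate $U=U_{0,\Lambda}$ and $W=W_{r,h,\Lambda}$. We write $\Gamma=(-\Delta)^{-1}$ for the Newtonian potential, and $\chi$ for the indicator function of $\{|z|<1\}$. The two halves of $G$ given by the sign in \eqref{group} are $G^\pm$, and $d_g=|gx-x|$. The set
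\[
\Omega=\{y:\ |y_2|<y_1\tan(\pi/k),\ y_3>0\}
\]
is a fundamental domain for $G$. It contains the ball of radius $d$ about $x$.

Besides standard elliptic and Fredholm theory, we use two known results.
\begin{itemize}
\item \emph{Non-degeneracy of the bubble} \cite{Re,BE}. The solutions in $D^{1,2}(\R^N)$ of $-\Delta\varphi=pU^{p-1}\varphi$ are the linear combinations of $\partial_1U,\dots,\partial_NU$ and $\frac{N-2}2U+z\cdot\nabla U$.
\item \emph{The Poincar\'e--Miranda theorem} \cite{Mi}. A continuous map from a closed box in $\R^3$ to $\R^3$ has a zero if, for each $\ell$, its $\ell$-th component is positive on one of the two faces normal to the $\ell$-th axis and negative on the other.
\end{itemize}

\section{Finite dimensional reduction}\label{sec2}

Let $Y$ be the Banach space of measurable functions $\psi(z)$, even in $z_2$ and radial in $z''$, for which
\[
\|\psi\|=\operatorname*{ess\,sup}_{z\in\R^N}\ \jz^{N+\frac12}|\psi(z)|<\infty.
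\]
By Lemma \ref{potential},
\begin{equation}\label{pot}
|\Gamma\psi|+\jz|\nabla\Gamma\psi|\le C\|\psi\|\,U.
\end{equation}
For a function $w(z)$, let $Sw(y)=\sum_{g\in G}w(gy-x)$, so that $SU=W$. Given $\psi\in Y$, define
\[
w=U+\Gamma\psi,\qquad u=Sw,\qquad F(\psi)(z)=(\mathbf 1_\Omega K_\mu u^p)(x+z).
\]
We take $\|\psi\|$ so small that $|\Gamma\psi|\le U/2$, and hence $W/2\le u\le 2W$. The function $u$ is $G$-invariant and radial in $y''$. It is even in $y_2$, because the reflection in $y_2$ fixes $x$ and normalizes $G$. Thus $F(\psi)\in Y$ by \eqref{Wp}.

If $-\Delta w=F(\psi)$, then summing over $G$ shows that $u$ solves \eqref{Prob2}. We first solve the projected problem
\begin{equation}\label{proj}
-\Delta w=F(\psi)+\sum_{\ell=1}^3c_\ell\,\chi Z_\ell,\qquad c_\ell=-\int_{\R^N}\psi Z_\ell,
\end{equation}
where
\[
Z_1=\partial_1U,\qquad Z_2=\partial_3U,\qquad Z_3=\tfrac{N-2}2U+z\cdot\nabla U=\Lambda\partial_\Lambda U.
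\]
By parity, the functions $\chi Z_\ell$ are mutually orthogonal in $L^2$. Since $-\Delta w=U^p+\psi$, problem \eqref{proj} reads $L\psi=Q(\psi)$, with
\begin{align*}
L\psi&=\psi-pU^{p-1}\Gamma\psi+\sum_{\ell=1}^3\Big(\int_{\R^N}\psi Z_\ell\Big)\chi Z_\ell,\\
Q(\psi)&=F(\psi)-U^p-pU^{p-1}\Gamma\psi.
\end{align*}
The operator $L$ depends on $\Lambda$ only.

\begin{lemma}\label{linear}
The operator $L:Y\to Y$ is invertible, and $\|L^{-1}\|\le C$.
\end{lemma}

\begin{proof}
For $\|\psi\|\le1$, the functions $U^{p-1}\Gamma\psi$ are equicontinuous and bounded by $C\jz^{-N-2}$. Hence $L$ is a compact perturbation of the identity. It is continuous in $\Lambda$ in the operator norm, so it suffices to prove that it is injective.

Let $L\psi=0$. Since $\Gamma(pU^{p-1}Z_\ell)=Z_\ell$, the function $\psi-pU^{p-1}\Gamma\psi$ is orthogonal to each $Z_\ell$. Testing $L\psi=0$ against $Z_\ell$ therefore gives $\int\psi Z_\ell=0$. It follows that $\varphi=\Gamma\psi\in D^{1,2}(\R^N)$ solves $-\Delta\varphi=pU^{p-1}\varphi$. By non-degeneracy and symmetry, $\varphi$ is a combination of $Z_1,Z_2,Z_3$. Then $\int|\nabla\varphi|^2=\int\psi\varphi=0$, and $\psi=0$.
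\end{proof}

\begin{proposition}\label{reduction}
For large $k$ and every $(r,h,\Lambda)\in\mathscr S_k$, problem \eqref{proj} has a solution with $\|\psi\|=o(1)$. For fixed $k$, the numbers $c_\ell$ and the function $w\in C^1_{\rm loc}(\R^N)$ depend continuously on $(r,h,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\|\psi\|\le\eta$, with $\eta$ small, and let $R>1$. The pointwise derivative of $Q$ in a direction $\zeta\in Y$ is
\[
Q'(\psi)\zeta=p\big(\mathbf 1_\Omega K_\mu u^{p-1}S\Gamma\zeta\big)(x+z)-pU^{p-1}\Gamma\zeta.
\]
We have $|S\Gamma\zeta|\le C\|\zeta\|W$ by \eqref{pot}. So \eqref{Wp} gives, for all $z$,
\[
|Q(0)|\le C\jz^{-N-\frac78},\qquad |Q'(\psi)\zeta|\le C\|\zeta\|\jz^{-N-\frac78}.
\]
For $|z|\le R$ and $k\to\infty$, we have $y\in\Omega$ and $K_\mu(y)=1+o(1)$, and the terms with $g\ne\id$ in the sums $S$ are negligible by \eqref{tail}. On this ball, therefore, $Q(0)=o(1)$ and
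\[
|Q'(\psi)\zeta|\le p\,|w^{p-1}-U^{p-1}|\,|\Gamma\zeta|+o(1)\|\zeta\|\le\big(C\eta\,U^p+o(1)\big)\|\zeta\|.
\]
Together these bounds yield, with $C$ independent of $\eta$ and $R$,
\[
\|Q(0)\|\le CR^{-\frac38}+o(1),\qquad \|Q'(\psi)\|\le C\eta+CR^{-\frac38}+o(1).
\]
As $R$ is arbitrary, $\|Q(0)\|=o(1)$. For a fixed small $\eta$ and all large $k$, the map $L^{-1}Q$ is thus a $\frac12$-contraction of $\{\|\psi\|\le\eta\}$ into itself. Its unique fixed point satisfies $\|\psi\|\le2\|L^{-1}Q(0)\|=o(1)$.

Now fix $k$ and take a convergent sequence of parameters, with fixed points $\psi_n$. Along a subsequence, $\psi_n\rightharpoonup\psi$ weakly-$*$ in $L^\infty$, with $\|\psi\|\le\eta$. Then $\Gamma\psi_n\to\Gamma\psi$ pointwise, and in $C^1_{\rm loc}$ by the local $W^{2,q}$ bounds. The $c_\ell$ converge too, so the right side of \eqref{proj} converges boundedly almost everywhere. Hence $\psi$ is the fixed point for the limiting parameters. Its uniqueness proves the continuity.
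\end{proof}

From now on $\psi$, $w$, $u$, $F=F(\psi)$ and $c_\ell$ refer to this solution. By \eqref{pot},
\begin{equation}\label{close}
|w-U|+\jz|\nabla(w-U)|\le o(1)U,\qquad |u-W|\le o(1)W.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $Jy=(-y_3,0,y_1,\mathbf 0)$, and let $X=Jy\cdot\nabla$ be the generator of the rotations of the $(y_1,y_3)$-plane. We use the test functions
\[
T_1=\partial_1w,\qquad T_2=\frac1r(Xu)(x+z),\qquad T_3=\tfrac{N-2}2w+z\cdot\nabla w,
\]
and define
\[
P_\ell(r,h,\Lambda)=\int_{\R^N}(-\Delta w-F)\,T_\ell\dd z=\sum_{i=1}^3c_i\int_{\R^N}\chi Z_iT_\ell\dd z.
\]
These functions are continuous on $\mathscr S_k$ by Proposition \ref{reduction}.

\begin{proposition}\label{criterion}
If $k$ is large and $P_1=P_2=P_3=0$, then $u$ solves \eqref{Prob2}.
\end{proposition}

\begin{proof}
On $\{|z|<1\}$ we have $Jy/r=e_3+o(1)$. There also $\nabla u(x+z)=\nabla U(z)+o(1)$, by \eqref{close} and \eqref{tail}. Hence $T_\ell=Z_\ell+o(1)$ on this ball. The matrix $(\int\chi Z_iT_\ell)$ thus differs by $o(1)$ from a diagonal matrix whose diagonal entries are bounded away from zero. It is invertible, and so all the $c_i$ vanish.
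\end{proof}

The leading terms of $P_1$ and $P_3$ are expressed through
\[
\Phi(s,\Lambda)=\frac{2c_0}{2^*}\int_{\R^N}|z_1+s|^mU_{0,\Lambda}^{2^*}\dd z-\frac{B_0B_1}{\Lambda^{N-2}}.
\]

\begin{proposition}\label{expansions}
Uniformly on $\mathscr S_k$,
\begin{align}
P_1&=-\frac\eps2\big(\partial_s\Phi(s,\Lambda)+o(1)\big),\label{P1}\\
P_2&=\frac{(N-2)B_0B_1}{2\Lambda^{N-2}}\,\frac{\eps h}{r}\,\big(1-t^{1-N}+o(1)\big),\label{P2}\\
P_3&=\frac\eps2\big(\Lambda\partial_\Lambda\Phi(s,\Lambda)+o(1)\big).\label{P3}
\end{align}
\end{proposition}

This is proved in Appendix \ref{appA}.

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Phi$ is $C^1$, and it is even and strictly convex in $s$. So $\partial_s\Phi$ has the sign of $s$. Since $\Phi(0,\Lambda)=A_2\Lambda^{-m}-B_0B_1\Lambda^{2-N}$, we have
\[
\partial_\Lambda\Phi(0,\Lambda)=mA_2\Lambda^{1-N}\big(\Lambda_0^{N-2-m}-\Lambda^{N-2-m}\big).
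\]
Choose $s_0\in(0,\hat\sigma]$ so that $\partial_\Lambda\Phi(s,\Lambda_0-\hat\sigma)>0>\partial_\Lambda\Phi(s,\Lambda_0+\hat\sigma)$ for $|s|\le s_0$, and consider the box
\[
|s|\le s_0,\qquad |t-1|\le\hat\sigma,\qquad |\Lambda-\Lambda_0|\le\hat\sigma.
\]
By Proposition \ref{expansions}, for large $k$ each $P_\ell$ has opposite signs on the $\ell$-th pair of faces. The Poincar\'e--Miranda theorem gives a common zero $(r_k,h_k,\Lambda_k)\in\mathscr S_k$. By Proposition \ref{criterion}, the corresponding $u$ solves \eqref{Prob2}.

The correction $\phi_k=u-W=S\Gamma\psi$ has the required symmetries. It belongs to $H^1(\R^N)$ by \eqref{pot}, since $N\ge5$. Finally, \eqref{relative} is contained in \eqref{close}.
\end{proof}

\appendix

\section{Expansions for the reduced equations}\label{appA}

\begin{proof}[Proof of \eqref{P1} and \eqref{P3}]
Let $\ell\in\{1,3\}$. The Pohozaev identities
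\[
\int_{\R^N}(\Delta w)\,T_\ell=0,\qquad \int_{\R^N}w^p\,T_\ell=0
\]
follow by integration by parts, since $w\in W^{2,2}_{\rm loc}$ and $|w|+\jz|\nabla w|\le C\jz^{2-N}$. Therefore
\[
P_\ell=-\int_{\R^N}(F-w^p)\,T_\ell.
\]

By $\mathbf H$ and the boundedness of $K$, we have $|K_\mu(y)-1|\le C\eps\jz^m$ everywhere. For $y\in\Omega$, \eqref{tail} gives $|u(y)-w(z)|\le C\eps$, so by \eqref{Wp}
\[
|F-w^p|\le C\eps\jz^mw^p+C\eps W^{p-1}\le C\eps\jz^{-\frac{4N}{N+2}}.
\]
For $y\notin\Omega$ we have $|z|\ge d$, and $|F-w^p|=w^p\le C\eps\jz^{-4}$. Since $|T_\ell|\le C\jz^{2-N}$ and $\frac{4N}{N+2}>2$, the functions $\eps^{-1}(F-w^p)T_\ell$ are dominated by a fixed integrable function.

For bounded $z$ we have $|x+z|-\mu=z_1+s+o(1)$. Thus $\mathbf H$, \eqref{close} and \eqref{taillimit} give $T_\ell=Z_\ell+o(1)$ and
\[
\eps^{-1}(F-w^p)=-c_0|z_1+s|^mU^p+pB_1c_N\Lambda^{-\frac{N-2}2}U^{p-1}+o(1).
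\]
By dominated convergence,
\[
\eps^{-1}P_\ell=c_0\int_{\R^N}|z_1+s|^mU^pZ_\ell-B_1c_N\Lambda^{-\frac{N-2}2}\int_{\R^N}pU^{p-1}Z_\ell+o(1).
\]
For $\ell=1$, the last integral vanishes and an integration by parts in the first gives \eqref{P1}. For $\ell=3$, use $Z_3=\Lambda\partial_\Lambda U$ and $c_N\int U^p=B_0\Lambda^{-\frac{N-2}2}$ to get \eqref{P3}.
\end{proof}

\begin{proof}[Proof of \eqref{P2}]
Put $\tilde w(y)=w(y-x)$ and $f=-\Delta\tilde w$. Then $\tilde w=\Gamma f$ and $u=\sum_{g}\tilde w\circ g$. Moreover $f(x+z)=U^p+\psi$, and $f$ vanishes outside $\Omega$ by \eqref{proj}. By definition,
\begin{equation}\label{split}
rP_2=\int_\Omega f\,Xu-\int_\Omega K_\mu u^p\,Xu.
\end{equation}

\emph{Step 1: the second integral is $o(\eps h)$.} Since $K_\mu$ is radial, the field $K_\mu Jy$ is divergence free and tangent to the spheres about the origin. Hence
\[
\int_\Omega K_\mu u^p\,Xu=\frac1{2^*}\int_{\partial\Omega}K_\mu u^{p+1}\,Jy\cdot\nu.
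\]
(If $K$ is only continuous, approximate it by smooth radial functions.) We claim that
\begin{equation}\label{face}
u\,|Jy\cdot\nu|\le C\eps h|z|\quad\text{on }\partial\Omega.
\end{equation}
On the two faces $|y_2|=y_1\tan(\pi/k)$ we have $|z|\ge d$. So $u\le C\eps$ by \eqref{tail}, and
\[
|Jy\cdot\nu|=y_3\sin(\pi/k)\le\pi(rh+|z|)/k\le Ch|z|.
\]
On the face $y_3=0$ we have $|z|\ge rh$, so $|Jy\cdot\nu|=y_1\le r+|z|\le2|z|/h$. There $G^+$ and $G^-$ contribute equally to $W$, and so $u\le C\sum_{G^-}d_g^{2-N}\le C\eps h^2$ by \eqref{nearest} and \eqref{lower}. This proves \eqref{face}. Each face lies in a hyperplane at distance at least $d$ from $x$. By \eqref{Wp}, the boundary integral is therefore at most
\[
C\eps h\int_{\partial\Omega}|z|^{1-N-\frac78}\le C\eps h\,d^{-\frac78}.
\]

\emph{Step 2: a commutator identity.} Since $J$ is skew-symmetric, the kernel of $X\Gamma$ is a constant multiple of
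\[
\frac{Jy\cdot(y'-y)}{|y-y'|^N}=\frac{Jy\cdot y'}{|y-y'|^N},
\]
which is antisymmetric in $(y,y')$. Its integral against $f(y)f(gy')$ converges absolutely, by Lemma \ref{potential}. Hence
\[
\int f\,X(\tilde w\circ g)=-\int(f\circ g)\,X\tilde w=-\int f\,(X\tilde w)\circ g^{-1}.
\]
Sum over $G$, replace $g^{-1}$ by $g$ on the right, and average the two sides. With $[g,J]=gJ-Jg$, this gives
\begin{equation}\label{comm}
\int_\Omega f\,Xu=\frac12\sum_{g\ne\id}\int_\Omega f(y)\,\nabla w(gy-x)\cdot[g,J]y\dd y.
\end{equation}

For $g\in G^\pm$ as in \eqref{group},
\begin{equation}\label{commx}
[g,J]x=\big(x_3(\pm1-\cos\theta),\ -x_3\sin\theta,\ x_1(\pm1-\cos\theta),\ \mathbf 0\big).
\end{equation}
On $G^+$ we thus have $|[g,J]x|\le Cr(h|\theta|+\theta^2)\le Cd_g(h+|\theta|)$, and also $\|[g,J]\|\le2\|g-\id\|\le2|\theta|$. On $G^-$ we use only $\|[g,J]\|\le2$. Since $d_g\ge d|j|$ and $N\ge5$,
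\[
\sum_{g\in G^+\setminus\{\id\}}|\theta|\,d_g^{2-N}\le\frac{C\eps}k\sum_{j\ge1}j^{3-N}=o(\eps h).
\]
Combining these bounds with Lemma \ref{sums}, we obtain
\begin{equation}\label{commsums}
\sum_{g\ne\id}\|[g,J]\|\,d_g^{2-N}=o(\eps h),\qquad
\sum_{g\ne\id}\big|[g,J]x\big|\,d_g^{1-N}\le C\eps h.
\end{equation}

\emph{Step 3: evaluation of \eqref{comm}.} For $y\in\Omega$ and $g\ne\id$, \eqref{close} and \eqref{nearest} give
\[
|z|\,|\nabla w(gy-x)|\le Cd_g^{2-N},\qquad |\nabla w(gy-x)|\le Cd_g^{1-N}.
\]
By the first bound and \eqref{commsums}, replacing $[g,J]y$ by $[g,J]x$ changes \eqref{comm} by $o(\eps h)$. For bounded $z$, \eqref{close} gives, uniformly in $g\ne\id$,
\[
\nabla w(gy-x)=-(N-2)c_N\Lambda^{-\frac{N-2}2}\,\frac{gx-x}{d_g^N}+o(d_g^{1-N}).
\]
Since $f(x+z)=U^p+o(1)\jz^{-N-\frac12}$, the second bound allows us to integrate this:
\[
\int_\Omega f(y)\nabla w(gy-x)\dd y=-\frac{(N-2)B_0}{\Lambda^{N-2}}\,\frac{gx-x}{d_g^N}+o(d_g^{1-N}),
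\]
again uniformly in $g$. By \eqref{commsums}, these errors contribute $o(\eps h)$ to \eqref{comm}.

Finally, $gx\cdot[g,J]x=0$ because $J$ is skew-symmetric. So \eqref{commx} and \eqref{dg} give
\[
-(gx-x)\cdot[g,J]x=2x_1x_3(\pm1-\cos\theta)=\frac{x_3}{x_1}\times
\begin{cases}d_g^2,&g\in G^+,\\ d_g^2-4r^2,&g\in G^-.\end{cases}
\]
We conclude that
\[
\int_\Omega f\,Xu=\frac{(N-2)B_0}{2\Lambda^{N-2}}\,\frac{x_3}{x_1}\Big(\sum_{g\ne\id}d_g^{2-N}-4r^2\sum_{g\in G^-}d_g^{-N}\Big)+o(\eps h).
\]
Here $x_3/x_1=(1+o(1))h$, and by Lemma \ref{sums} the bracket equals $B_1\eps\,(1-t^{1-N}+o(1))$. With \eqref{split} and Step 1, this proves \eqref{P2}.
\end{proof}

\section{Basic estimates}\label{appB}

For $g$ as in \eqref{group},
\begin{equation}\label{dg}
d_g^2=\begin{cases}2x_1^2(1-\cos\theta),&g\in G^+,\\ 2x_1^2(1-\cos\theta)+4x_3^2,&g\in G^-.\end{cases}
\end{equation}
In particular, $d_g\ge d\max\{|j|,1\}$ for $g\ne\id$ and large $k$.

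\begin{lemma}\label{sums}
We have
\begin{gather}
\sum_{g\ne\id}d_g^{2-N}=(B_1+o(1))\eps,\qquad 4r^2\sum_{g\in G^-}d_g^{-N}=(B_1t^{1-N}+o(1))\eps,\label{mainsums}\\
\sum_{g\in G^-}d_g^{2-N}\le C\eps h^2,\qquad r\sum_{g\in G^-}d_g^{1-N}\le C\eps h.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
On $G^+$, $d_g/d\to2\pi|j|$ for each fixed $j$. By dominated convergence, the sum of $d_g^{2-N}$ over $G^+\setminus\{\id\}$ is $(B_1+o(1))\eps$.

On $G^-$, put $\xi_j=\pi j/(hk)$, so that
\[
d_g^2=(2rh)^2\big(1+(1-h^2)h^{-2}\sin^2(h\xi_j)\big).
\]
The quantity $h^{-1}|\sin(h\xi_j)|$ is at least $2|\xi_j|/\pi$, and equals $|\xi_j|+o(1)$ for bounded $\xi_j$. The mesh $\pi/(hk)$ tends to zero. Comparing the Riemann sum with the integral, we get for $a>1$
\[
\sum_{g\in G^-}d_g^{-a}=\frac{hk}{\pi(2rh)^a}\,(I_a+o(1)),\qquad I_a=\int_\R(1+\xi^2)^{-a/2}\dd\xi.
\]
Since $I_N=\frac{N-3}{N-2}I_{N-2}$, the definition of $\mathbf h$ gives
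\[
\frac{I_N}{2^{N-2}\pi}\,\frac{k}{r^{N-2}h^{N-1}}=B_1t^{1-N}\Big(\frac kr\Big)^{N-2}=(B_1t^{1-N}+o(1))\eps.
\]
Taking $a=N-2$, $N-1$ and $N$ proves all the assertions.
\end{proof}

\begin{lemma}\label{cell}
For $y=x+z\in\overline\Omega$ and $g\in G$,
\begin{gather}
|gy-x|\ge\max\{|z|,\,d_g/2\},\label{nearest}\\
\sum_{g\ne\id}U(gy-x)\le C\eps,\label{tail}\\
W(y)^p\le C\jz^{-N-\frac78}.\label{Wp}
\end{gather}
Moreover, uniformly for bounded $z$,
\begin{equation}\label{taillimit}
\sum_{g\ne\id}U(gy-x)=\big(B_1c_N\Lambda^{-\frac{N-2}2}+o(1)\big)\eps.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\overline\Omega$ we have $(gy)_1\le y_1$ and $(gy)_3\le y_3$. Hence $x\cdot gy\le x\cdot y$, that is, $|gy-x|\ge|z|$. Then $d_g\le|z|+|gy-x|\le2|gy-x|$, which proves \eqref{nearest}. Now \eqref{tail} follows from \eqref{mainsums}. So does \eqref{taillimit}, since $|gy-x|=(1+o(1))d_g$ for bounded $z$, uniformly in $g\neq\id$.

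Let $\alpha=\frac{N-4}{N-2}\in(0,1)$. Since $m\ge2$, we have $k\le\mu^\alpha$, and so
\[
\sum_{g\ne\id}d_g^{-\alpha}\le Cd^{-\alpha}k^{1-\alpha}=Ck\mu^{-\alpha}\le C.
\]
By \eqref{nearest}, $U(gy-x)\le C\jz^{2-N+\alpha}d_g^{-\alpha}$ for $g\ne\id$. Therefore $W(y)\le C\jz^{2-N+\alpha}$, and $W(y)^p\le C\jz^{-N-2+p\alpha}$. This implies \eqref{Wp}, because
\[
\frac98-p\alpha=\frac{(N-10)^2}{8(N-2)^2}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{potential}
For $a\in\{N-2,N-1\}$,
\[
\int_{\R^N}|z-z'|^{-a}\langle z'\rangle^{-N-\frac12}\dd z'\le C\jz^{-a}.
\]
\end{lemma}

\begin{proof}
The region $|z-z'|\ge\jz/2$ contributes at most $C\jz^{-a}$, since $\langle z'\rangle^{-N-\frac12}$ is integrable. On its complement $\langle z'\rangle\ge\jz/2$, and the contribution is at most $C\jz^{-N-\frac12}\jz^{N-a}$.
\end{proof}

\end{document}
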